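\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\db}{\bar\partial}
\newcommand{\la}{\lambda}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\End}{\operatorname{End}}
\begin{document}

\title{Negative curvature in the Hitchin section\\ for linear differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $P(\la,z)=\la^n+q_1(z)\la^{n-1}+\dots+q_n(z)$, $n\geq 2$, be a complex
polynomial, and put $P_z=P(\cdot,z)$. The algebras $E_z=\CC[\la]/(P_z)$ form a
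holomorphic vector bundle $E$ over $\CC$ with frame $1,\la,\dots,\la^{n-1}$.
Multiplication by $\la$ is an endomorphism $\phi$ of $E$. It is symmetric for
the non-degenerate pairing
\begin{equation}\label{eq:pairing}
(u,v)=\sum_{P_z(\la)=0}\Res\frac{uv\,d\la}{P_z}\,.
\end{equation}
The Higgs bundle $(E,\phi\,dz)$ with this pairing is the point of the
\emph{Hitchin section} \cite{H} over the plane with characteristic
polynomial $P$. (The vector $1$ generates the first summand of
$K^{(n-1)/2}\oplus\dots\oplus K^{(1-n)/2}$.) We allow $q_1\neq0$, since the
scalar part of $\phi$ plays no role, and we write $\phi_0$ for the traceless
part.

A Hermitian metric $h$ on $E$ is \emph{compatible} if $h(u,v)=(u,\kappa v)$ for
an antilinear involution $\kappa$. The vectors fixed by $\kappa$ are called
\emph{real}. The metric is \emph{harmonic} if its Chern connection satisfies
Hitchin's equation
\begin{equation}\label{eq:hitchin}
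[\nabla_z,\nabla_{\bar z}]+[\phi,\phi^*]=0 .
\end{equation}
For a compatible harmonic metric the connection
$\nabla+\phi_0\,dz+\phi_0^*\,d\bar z$ is flat and real, and in a flat frame $h$
becomes a harmonic map
$$
f:\CC\to SL_n(\RR)/SO_n .
$$
The image of $df$ is spanned by $\phi_0+\phi_0^*$ and $i(\phi_0-\phi_0^*)$.
Hence the condition
\begin{equation}\label{eq:conj}
[\phi,\phi^*]\neq 0
\end{equation}
holds at a point exactly when $f$ is an immersion there and the sectional
curvature of its tangent plane is negative, that is, when $f$ is not tangent to
a flat.

The \emph{negative curvature conjecture} of Dai and Li (see \cite{DL1},
\cite{DL2}, \cite{L}) asserts that, in the Hitchin section over a closed surface
of genus at least two, (\ref{eq:conj}) holds at every point. They proved it when
the only non-zero differential is $q_n$, or is $q_{n-1}$. Li and Mochizuki
\cite{LM1} carried the inequalities for the case of $q_n$ over to non-compact
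surfaces, the plane included, and Sagman and To\v{s}i\'c \cite{ST} treated its
analogue for other split groups. In the case of $q_n$ the Higgs field is a cyclic
element in the sense of Kostant \cite{K}: the sum of a principal nilpotent element
and a lowest root vector. In all these results a periodic grading forces $h$ to
be diagonal \cite{Ba}, so that (\ref{eq:hitchin}) becomes a Toda system, to which
the maximum principle applies.

In this paper we prove (\ref{eq:conj}), in every rank, for a family of Higgs
bundles which in general have no such grading.

\begin{theorem}\label{th:main}
Suppose that $P$ is irreducible and has degree one in $z$, and let $h$ be the
compatible harmonic metric. Then the following holds at every point $z\in\CC$.
\begin{enumerate}
\item[(a)] For every non-zero real vector $v$, the vectors
$v,\phi v,\dots,\phi^{\lfloor n/2\rfloor}v$ are linearly independent over $\CC$.
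\item[(b)] The operators $\phi$ and $\phi^*$ generate the associative algebra
$\End E_z$, and every normal operator commuting with $\phi$ is scalar.
\item[(c)] The harmonic map $f$ is an immersion, and the sectional curvature of
its tangent plane is negative.
\end{enumerate}
\end{theorem}

Existence and uniqueness of $h$ are known \cite{LM2}. The theorem covers all
systems of differentials $q_j=a_j+b_jz$ with irreducible spectral curve. Among
them are the curves $z=\la^n+a_2\la^{n-2}+\dots+a_n$, which unfold a ramification
point of a smooth spectral curve. The case $q_1=q_2=0$ gives, for $n\geq3$, a
family of minimal surfaces with $2n-4$ complex parameters.

The theorem falls short of the conjecture itself. It concerns the plane and
differentials of degree at most one, and we make no claim about closed surfaces.

The proof keeps a different feature of the cyclic element. For $P=\la^n-z$ one
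has $\phi=e+zF$, where $e$ is principal nilpotent and $F$ has rank one. For every
$P$ as in Theorem \ref{th:main} it is still true that $\phi(z)-\phi(0)$ has rank
at most one. As a result the real vectors of $E_z$ can be identified with the
square integrable solutions of a single scalar equation in the variable $\la$,
\begin{equation}\label{eq:vekua}
\db a+\nu P_z\,\bar a=0,\qquad \nu=|\partial P/\partial z|^{-1}.
\end{equation}
The zeros of a solution can be counted like those of a polynomial, and there
turn out to be fewer than $n/2$ of them. This gives (a), and (b) and (c) follow.

Two ingredients are not new. The construction of a harmonic metric from square
integrable solutions is that of Cecotti and Vafa \cite{CV} for Landau--Ginzburg
models (see \cite{F} for an analytic treatment). It is a form of the Nahm
transform \cite{BB}, \cite{Sz}. We give a proof because our superpotential is
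multivalued and has to be twisted by a sign. The counting of zeros rests on the
similarity principle of Bers \cite{Be} and Vekua \cite{V}.

In Section \ref{sec:1} we study (\ref{eq:vekua}) for a compactly supported weight
$\nu$. In Section \ref{sec:2} we pass to the weight in (\ref{eq:vekua}). In
Section \ref{sec:3} we identify the resulting metric with $h$, and in Section
\ref{sec:4} we deduce Theorem \ref{th:main}.

Throughout the paper $\partial$ and $\db$ are the derivatives in $\la$ and
$\bar\la$, and integrals are taken with respect to Lebesgue measure in the
$\la$-plane. Hermitian forms are linear in the first argument. We denote by $T$
the Cauchy transform, that is, convolution with $1/(\pi\la)$. If $g$ is bounded
and has bounded support, then $Tg$ is H\"older continuous, lies in
$W^{1,2}_{\rm loc}$, tends to $0$ at infinity, and satisfies $\db Tg=g$.

\section{The case of a compactly supported weight}\label{sec:1}

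In this section $P$ is any monic polynomial of degree $n$ in $\la$, and
$\CC[\la]/(P)$ carries the pairing (\ref{eq:pairing}). Let $\la_i$ be the distinct
roots of $P$ and $m_i$ their multiplicities. If $a$ is a smooth function near the
roots, we denote by $[a]\in\CC[\la]/(P)$ the class of any polynomial $p$ such that
$$
\partial^jp(\la_i)=\partial^ja(\la_i)\quad\text{for all $i$ and all }0\leq j<m_i .
$$
The map $a\mapsto[a]$ is a ring homomorphism, and $[Pu]=0$ for every smooth $u$.

We consider smooth solutions of the $\RR$-linear equation
\begin{equation}\label{eq:nu}
\db a+\nu P\,\bar a=0,
\end{equation}
where $\nu\geq0$ is a smooth function, and prove the following theorem.

\begin{theorem}\label{th:compact}
Let $\nu$ have compact support and not vanish identically. There is a real vector
space $\cV_\nu$ of dimension $n$, consisting of solutions of (\ref{eq:nu}) on
$\CC$, such that for every non-zero $a\in\cV_\nu$:
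\begin{enumerate}
\item[(a)] $a$ has fewer than $n/2$ zeros, counted with their orders;
\item[(b)] the number $([a],[a])$ is real, and
$([a],[a])\geq\frac2\pi\int\nu|a|^2>0$.
\end{enumerate}
\end{theorem}

The order of a zero is defined by means of the similarity principle.

\begin{lemma}[\cite{Be}, \cite{V}]\label{lem:sim}
Let $\mu$ be a bounded measurable function with bounded support, and let $a$ be a
smooth solution of $\db a=\mu\bar a$ on an open set $U$. Then $a=e^sR$ on $U$,
where $R$ is holomorphic on $U$, and $s$ is continuous on $\CC$ and tends to $0$
at infinity.
\end{lemma}

\begin{proof}
Put $g=\mu\bar a/a$ at the points of $U$ where $a\neq0$, and $g=0$ elsewhere. Then
$\db a=ga$ on $U$. With $s=Tg$ we get $\db(ae^{-s})=0$ in the sense of
distributions.
\end{proof}

Applying the lemma on small discs, we see that a non-zero solution of
(\ref{eq:nu}) on a connected open set has isolated zeros. The \emph{order} of a
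zero $c$ is that of $R$. It equals the winding number of $a$ along a small circle
around $c$, and it is at least $k$ if $a=O(|\la-c|^k)$.

\begin{lemma}\label{lem:res}
Let $a$ be a solution of (\ref{eq:nu}) on an open set $U$ containing the roots of
$P$.
\begin{enumerate}
\item[(a)] If $k\leq m_i$ and $[a]$ is divisible by $(\la-\la_i)^k$, then
$a=O(|\la-\la_i|^k)$.
\item[(b)] If $\rho\in C_c^\infty(U)$ is equal to a constant $c$ near all the roots,
then
\begin{equation}\label{eq:res}
c\,([a],[a])=\frac2\pi\int\rho\,\nu|a|^2-\frac1\pi\int\db\rho\;\frac{a^2}{P}\,.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Near the roots choose a smooth $u$ with $\db u=-\nu\bar a$. Then $a_0=a-Pu$ is
holomorphic and $[a_0]=[a]$. This gives (a).

The function $a^2/P-a_0^2/P$ is smooth near the roots, and away from the roots
$\db(a^2/P)=-2\nu|a|^2$. Apply Stokes' theorem to $\rho a^2P^{-1}d\la$ outside
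small discs around the roots, and let their radii tend to $0$. We obtain
$$
c\sum\Res\frac{a_0^2\,d\la}{P}=-\frac1\pi\int_{P\neq0}\db\Big(\frac{\rho a^2}{P}\Big),
$$
which is (\ref{eq:res}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:compact}]
Put $\mu=-\nu P$, and let $K$ be a closed disc containing the support of $\mu$. For
a polynomial $p$ consider the equation
\begin{equation}\label{eq:int}
a-T(\mu\bar a)=p .
\end{equation}
A continuous solution on $K$ extends by this formula to $\CC$. The extension
satisfies (\ref{eq:nu}), is smooth by elliptic regularity, and is holomorphic
outside $K$, with $a=p+O(\la^{-1})$ at infinity. By Lemma \ref{lem:sim},
$a=e^sR$ with $R$ entire. By Liouville's theorem $R=0$ if $p=0$, and otherwise $R$
is a polynomial of the same degree as $p$.

The $\RR$-linear operator $a\mapsto T(\mu\bar a)$ on $C(K)$ is compact, and we have
just seen that (\ref{eq:int}) has only the zero solution for $p=0$. By the Fredholm
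alternative it has a unique solution $a_p$ for each $p$. This solution depends
$\RR$-linearly on $p$, and for $p\neq0$ it has exactly $\deg p$ zeros.

Let $\cV_\nu$ consist of the $a_p$ with $\deg p<n/2$, where for odd $n$ we also
require the coefficient $c_p$ of $\la^{(n-1)/2}$ in $p$ to be real. For even $n$ put
$c_p=0$. In both cases $\dim_\RR\cV_\nu=n$, and (a) holds.

At infinity $a_p^2/P=c_p^2\la^{-1}+O(\la^{-2})$. Taking in (\ref{eq:res}) a
function $\rho$ equal to $1$ on a large disc, we get
$$
([a_p],[a_p])=\frac2\pi\int\nu|a_p|^2+c_p^2 .
$$
For $p\neq0$ the integral is positive, since $a_p$ has finitely many zeros. This
proves (b).
\end{proof}

\section{Square integrable solutions}\label{sec:2}

From now on $P$ is as in Theorem \ref{th:main}. Thus
$$
P_z=A-zB,
$$
where $A$ is monic of degree $n$, $B\neq0$, $\deg B<n$, and $A,B\in\CC[\la]$ are
coprime. Put
$$
Y=\{\la\in\CC: B(\la)\neq0\},\qquad \nu=\frac1{|B|},\qquad
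w=\frac{P_z}{B}=\frac AB-z .
$$
The roots of $P_z$ lie in $Y$. The function $w$ has a pole at every zero of $B$ and
at infinity.

Fix $z$, and let $\cV_z$ be the real vector space of all solutions of
(\ref{eq:vekua}) on $Y$ such that $\int\nu|a|^2<\infty$.

\begin{theorem}\label{th:L2}
The space $\cV_z$ has dimension $n$. For every non-zero $a\in\cV_z$:
\begin{enumerate}
\item[(a)] $([a],[a])=\frac2\pi\int\nu|a|^2$;
\item[(b)] $\int|\la|^2\nu|a|^2<\infty$;
\item[(c)] $a$ has fewer than $n/2$ zeros in $Y$, counted with their orders.
\end{enumerate}
\end{theorem}

\begin{proof}
The last integrand in (\ref{eq:res}) has absolute value
\begin{equation}\label{eq:err}
\frac{|\db\rho|}{|w|}\;\nu|a|^2 .
\end{equation}
Let $\rho_\varepsilon$ be a standard cut-off function on $Y$ which passes from $0$
to $1$ on the annuli $\varepsilon\leq|\la-b|\leq2\varepsilon$ around the zeros $b$
of $B$, and from $1$ to $0$ on $\varepsilon^{-1}\leq|\la|\leq2\varepsilon^{-1}$.
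Since $w$ has poles at these points and at infinity,
$|\db\rho_\varepsilon|\leq C|w|$ with $C$ independent of small $\varepsilon$. The
annuli leave every compact subset of $Y$, so the integral of (\ref{eq:err}) tends
to $0$. This proves (a).

To prove (b), choose a smooth $\eta\geq0$ which vanishes on an open disc containing
the zeros of $BP_z$ and equals $1$ near infinity. Choose also
$\chi\in C_c^\infty(\CC)$ with $\chi\geq0$ and $\chi=1$ near $0$. For
$\rho=|\la|^2\eta(\la)\chi(\la/r)$ we have $|\db\rho|\leq C|\la|\leq C'|w|$ on the
support of $\eta$, uniformly in $r\geq1$. By (\ref{eq:res}) with $c=0$, the
integrals $\int\rho\,\nu|a|^2$ are bounded independently of $r$. Fatou's lemma
gives (b).

By (a), the map $a\mapsto[a]$ is injective on $\cV_z$, and the pairing is real and
positive definite on its image $V_z$. Hence $V_z\cap iV_z=0$, and
$\dim_\RR\cV_z\leq n$.

Now apply Theorem \ref{th:compact} to the weights $\nu_k=\rho_{1/k}\,\nu$. Let
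$a_{k,1},\dots,a_{k,n}$ be a basis of $\cV_{\nu_k}$ such that
$([a_{k,i}],[a_{k,j}])=\delta_{ij}$. Then
$$
\frac2\pi\int\nu_k|a_{k,j}|^2\leq1 .
$$
On each compact subset of $Y$ we have $\nu_k=\nu$ for large $k$. By interior
elliptic estimates we may pass to a subsequence along which each $a_{k,j}$
converges in $C^\infty_{\rm loc}(Y)$. The limits $a_j$ lie in $\cV_z$ by Fatou's
lemma. The class $[a]$ depends only on finitely many derivatives of $a$ at points
of $Y$, so $([a_i],[a_j])=\delta_{ij}$. Thus $a_1,\dots,a_n$ are linearly
independent, and they form a basis of $\cV_z$.

It follows that every non-zero $a\in\cV_z$ is a locally uniform limit of non-zero
elements of the spaces $\cV_{\nu_k}$. Take finitely many zeros of $a$, of total
order $N$, and surround them by disjoint small circles. For large $k$ the
approximating function has the same winding numbers along these circles as $a$, so
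it has at least $N$ zeros. By Theorem \ref{th:compact}(a), $N<n/2$. This proves (c).
\end{proof}

Thus $V_z=\{[a]:a\in\cV_z\}$ is a real form of $E_z$ on which the pairing is
positive definite. Let $\kappa$ be the conjugation with respect to $V_z$, and define
a compatible metric on $E_z$ by
\begin{equation}\label{eq:h}
h(u,v)=(u,\kappa v).
\end{equation}

\section{The harmonic metric}\label{sec:3}

We keep the notation of Section \ref{sec:2}, but now $z$ varies.

\begin{theorem}\label{th:harm}
The metric (\ref{eq:h}) is smooth and harmonic. It is the only compatible harmonic
metric on $(E,\phi\,dz)$.
\end{theorem}

By a \emph{twisted function} we mean an expression $\alpha=a/\sqrt B$, where $a$ is
a function on $Y$. It is a section of a flat line bundle with monodromy $\pm1$.
Derivatives and complex conjugates of twisted functions are twisted functions, and
the product of two twisted functions is single-valued. We put
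$\langle\alpha,\beta\rangle=\frac1\pi\int\alpha\bar\beta$, and denote by $\cH$ the
Hilbert space of pairs $\psi=(\alpha,\beta)$ of square integrable twisted
functions. This space does not depend on $z$.

Consider the differential operator $D=D_z$ and its formal adjoint:
$$
D(\alpha,\beta)=(\db\alpha+w\beta,\ \partial\beta+\bar w\alpha),\qquad
D^*(g_1,g_2)=(-\partial g_1+wg_2,\ \bar wg_1-\db g_2).
$$
Since $w$ is holomorphic,
\begin{equation}\label{eq:DD}
DD^*(g_1,g_2)=(Lg_1,Lg_2),\qquad L=-\partial\db+|w|^2 .
\end{equation}

Let $\cE_z\subset\cH$ be the space of distributional solutions of $D\psi=0$ on $Y$.
They are smooth. The antilinear involution
$(\alpha,\beta)\mapsto(\bar\beta,\bar\alpha)$ preserves $\cE_z$. Its fixed points
are the pairs $(\alpha,\bar\alpha)$ with $\db\alpha+w\bar\alpha=0$, and for
$a=\alpha\sqrt B$ this is equation (\ref{eq:vekua}). So $\cE_z$ is the
complexification of $\cV_z$. By Theorem \ref{th:L2}(a), the $\CC$-linear map
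$$
J:\cE_z\to E_z,\qquad J(\alpha,\beta)=[\alpha\sqrt B\,],
$$
is an isometry onto $(E_z,h)$.

Let $\cD$ be the completion of the space of smooth twisted functions with compact
support in $Y$ for the norm whose square is
$\|\partial g\|^2+\|(1+|A/B|)g\|^2$. Note that $\|\partial g\|=\|\db g\|$ for
$g\in\cD$. Outside small discs around the roots of $P_z$ the function $|w|$ is
comparable to $1+|A/B|$. On these discs we can use the Poincar\'e inequality.
Hence, for each $z$, the form
$$
Q(g)=\|\partial g\|^2+\|wg\|^2
$$
defines an equivalent norm on $\cD$. Therefore, for every square integrable twisted
function $u$, the equation $Lg=u$ has a unique weak solution $g=Gu$ in $\cD$, and
$Q(Gu)=\langle Gu,u\rangle$. If $u$ is smooth, so is $Gu$.

\begin{lemma}\label{lem:proj}
The orthogonal projection $\Pi$ of $\cH$ onto $\cE_z$ depends smoothly on $z$. If
$\psi\in\cH$ and $D\psi=(u_1,u_2)\in\cH$, then
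$$
(1-\Pi)\psi=D^*(Gu_1,Gu_2),\qquad
\|(1-\Pi)\psi\|^2=\langle Gu_1,u_1\rangle+\langle Gu_2,u_2\rangle .
$$
\end{lemma}

\begin{proof}
Let $S:\cD\oplus\cD\to\cH$ be the bounded operator defined by $D^*$. It is an affine
function of $z$ and $\bar z$. By (\ref{eq:DD}),
$\|S(g_1,g_2)\|^2=Q(g_1)+Q(g_2)$. So $S$ is injective with closed image, and the
orthogonal complement of the image is $\cE_z$. Hence
$\Pi=1-S(S^\dagger S)^{-1}S^\dagger$, where $S^\dagger$ is the Hilbert space
adjoint. This is smooth in $z$.

By (\ref{eq:DD}), the vector $\psi-S(Gu_1,Gu_2)$ is annihilated by $D$, and so it
lies in $\cE_z$. This gives both formulas.
\end{proof}

Thus the spaces $\cE_z$ form a smooth Hermitian vector bundle $\cE$, with the
unitary connection $\nabla=\Pi\circ d$. By Theorem \ref{th:L2}(b) we may define an
endomorphism $\Phi$ of $\cE$ by $\Phi\psi=\Pi(\la\psi)$. Its adjoint is
$\Phi^*\psi=\Pi(\bar\la\psi)$.

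Let $\psi=(\alpha,\beta)$ be a smooth local section of $\cE$. By elliptic
regularity it is jointly smooth in $\la$ and $z$. Differentiating the equation
$D\psi=0$ in $z$ and $\bar z$, or multiplying it by $\la$ and $\bar\la$, we find
\begin{equation}\label{eq:four}
\begin{aligned}
D(\partial_z\psi)&=(\beta,0), &\qquad D(\partial_{\bar z}\psi)&=(0,\alpha),\\
D(\la\psi)&=(0,\beta), & D(\bar\la\psi)&=(\alpha,0).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:nahm}
One has $[\nabla_z,\nabla_{\bar z}]+[\Phi,\Phi^*]=0$.
\end{lemma}

\begin{proof}
Since $\nabla$ is unitary,
$$
\langle\nabla_z\nabla_{\bar z}\psi,\psi\rangle
=\partial_z\langle\partial_{\bar z}\psi,\psi\rangle-\|\Pi\partial_{\bar z}\psi\|^2
=\langle\partial_z\partial_{\bar z}\psi,\psi\rangle+\|(1-\Pi)\partial_{\bar z}\psi\|^2 .
$$
The same holds with $z$ and $\bar z$ interchanged. By Lemma \ref{lem:proj} and
(\ref{eq:four}),
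$$
\langle[\nabla_z,\nabla_{\bar z}]\psi,\psi\rangle
=\langle G\alpha,\alpha\rangle-\langle G\beta,\beta\rangle .
$$
On the other hand $\|\la\psi\|=\|\bar\la\psi\|$, whence
$$
\langle[\Phi,\Phi^*]\psi,\psi\rangle
=\|(1-\Pi)\la\psi\|^2-\|(1-\Pi)\bar\la\psi\|^2
=\langle G\beta,\beta\rangle-\langle G\alpha,\alpha\rangle .
$$
The sum of the two expressions is zero for every $\psi$.
\end{proof}

\begin{lemma}\label{lem:J}
The map $J:\cE\to E$ is smooth, $J\Phi=\phi J$, and
$J\nabla_{\bar z}=\partial_{\bar z}J$.
\end{lemma}

\begin{proof}
Put $a=\alpha\sqrt B$. By Lemma \ref{lem:proj} and (\ref{eq:four}), the first
components of $\Phi\psi$ and $\nabla_{\bar z}\psi$ are $\la\alpha-wG\beta$ and
$\partial_{\bar z}\alpha-wG\alpha$. Smooth multiples of $P_z$ have zero class, so
$$
J\Phi\psi=\la[a],\qquad J\nabla_{\bar z}\psi=[\partial_{\bar z}a].
$$
It remains to show that $[a]$ is smooth in $z$ and that
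$\partial_{\bar z}[a]=[\partial_{\bar z}a]$.

We have $\db a=-P_zb$, where $b=\beta/\sqrt B$ is single-valued. Fix $z_0$ and a
function $\eta\in C^\infty_c(Y)$ equal to $1$ on a neighbourhood $U$ of the roots of
$P_{z_0}$. For $z$ near $z_0$ the function
$$
a_0=a+P_z\,T(\eta b)
$$
is holomorphic in $\la\in U$ and smooth in $z$. Moreover $[a_0]=[a]$ and
$[\partial_{\bar z}a_0]=[\partial_{\bar z}a]$. The class of a holomorphic function
is given by Hermite's formula
$$
[a_0](\la)=\frac1{2\pi i}\oint
\frac{P_z(\zeta)-P_z(\la)}{\zeta-\la}\,\frac{a_0(\zeta)\,d\zeta}{P_z(\zeta)}\,,
$$
where the contour is a fixed union of circles in $U$ surrounding the roots. The
kernel is holomorphic in $z$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:harm}]
By Lemma \ref{lem:J}, the metric $h$ is smooth, and $J$ takes $\nabla$ to the Chern
connection of $h$ and $\Phi$ to $\phi$. So $h$ is harmonic by Lemma \ref{lem:nahm}.

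For uniqueness we use the following theorem of Li and Mochizuki \cite{LM2}. Let a
Higgs bundle with a non-degenerate symmetric pairing be given on the complement of a
finite set in a compact Riemann surface. If it is wild and regular semisimple at
each puncture, then it has exactly one compatible harmonic metric. On $\CC$ these
hypotheses hold if the $q_j$ are polynomials and all differences of eigenvalues of
$z\phi$ tend to infinity with $z$.

In our case, as $z\to\infty$, there are $d=n-\deg B$ roots of $P_z$ asymptotic to
distinct non-zero multiples of $z^{1/d}$. For each zero $b$ of $B$, of multiplicity
$m$, there are $m$ roots whose differences with $b$ are asymptotic to distinct
multiples of $z^{-1/m}$. So any two roots are at distance at least $c|z|^{-1/2}$,
and the hypotheses are satisfied.
\end{proof}

\section{Real vectors and curvature}\label{sec:4}

\begin{proof}[Proof of Theorem \ref{th:main}]
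By Theorem \ref{th:harm}, a non-zero real vector has the form $v=[a]$ with
$0\neq a\in\cV_z$. Let $R$ be the greatest common divisor of $P_z$ and a polynomial
representing $v$. By Lemma \ref{lem:res}(a), the function $a$ has at least $\deg R$
zeros. By Theorem \ref{th:L2}(c), $\deg R<n/2$. The annihilator of $v$ in
$\CC[\la]$ is generated by $P_z/R$, whose degree is greater than $n/2$. This proves
(a).

Since $\phi$ has a cyclic vector, every operator $N$ commuting with $\phi$ is a
polynomial in $\phi$. Hence $N$ is symmetric for the pairing, and
$N^*=\kappa N\kappa$. Suppose that such an $N$ is an orthogonal projection
different from $0$ and $1$. Then $N$ commutes with $\kappa$, so its image and its
kernel are invariant under both $\phi$ and $\kappa$. One of them has dimension at
most $n/2$. Being invariant under $\kappa$, it contains a non-zero real vector,
and this contradicts (a).

The spectral projections of a normal operator are orthogonal, and they are
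polynomials in that operator. It follows that every normal operator commuting with
$\phi$ is scalar. The commutant of $\phi$ and $\phi^*$ is spanned by self-adjoint
operators, so it consists of scalars. By the double commutant theorem $\phi$ and
$\phi^*$ generate $\End E_z$. This proves (b).

Finally, $\phi$ is not scalar because $n\geq2$. By (b) it is not normal. This is
(\ref{eq:conj}), which is equivalent to (c).
\end{proof}

\begin{corollary}
In the setting of Theorem \ref{th:main}, let $n\geq3$ and $q_1=q_2=0$. Then $f$ is a
minimal immersion whose induced metric has negative Gaussian curvature everywhere.
\end{corollary}

\begin{proof}
The Hopf differential of $f$ is a multiple of $\operatorname{tr}\phi^2\,dz^2=0$, so
$f$ is minimal. By the Gauss equation its Gaussian curvature does not exceed the
sectional curvature of the tangent plane.
\end{proof}

Part (a) of the theorem can also be read as a property of the metric in a basis of
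eigenvectors. For $B=1$ this is the $tt^*$ metric of a polynomial Landau--Ginzburg
model in one variable, written in the basis of vacua.

\begin{corollary}
In the setting of Theorem \ref{th:main}, let $P_z$ have simple roots, and let
$e_1,\dots,e_n$ be a basis of eigenvectors of $\phi$. Then for every subset
$I\subset\{1,\dots,n\}$ the matrix $(h(e_i,e_j))_{i\notin I,\,j\in I}$ has maximal
rank.
\end{corollary}

\begin{proof}
Since $h$ is Hermitian, we may assume that $|I|\leq n/2$. We may also assume that
$(e_i,e_j)=\delta_{ij}$, so that $\kappa e_j=\sum_ih(e_i,e_j)e_i$. Let $W$ be the
span of the $e_j$ with $j\in I$. If the columns of the matrix were dependent, then
$W\cap\kappa W\neq0$, and $W$ would contain a non-zero real vector. This contradicts
Theorem \ref{th:main}(a).
\end{proof}

\begin{remark}
The exponent in Theorem \ref{th:main}(a) is optimal at every point. Let $R$ be a
divisor of $P_z$ of degree $\lfloor(n-1)/2\rfloor$. The $\RR$-linear map
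$V_z\to\CC[\la]/(R)$ has a non-zero kernel for reasons of dimension. A vector in the
kernel is annihilated by the polynomial $P_z/R$, of degree $\lfloor n/2\rfloor+1$.
\end{remark}

\begin{remark}
Some hypothesis on $P$ is needed over the plane. If $P$ does not depend on $z$ and
has simple roots, there is a constant compatible metric for which $\phi$ is normal.
If $P$ has degree $k>1$ in $z$, the construction of Section \ref{sec:3} leads to a
system of $k$ equations in place of (\ref{eq:vekua}). The zeros of its solutions are
not counted by a winding number, and the argument given here does not apply.
\end{remark}

\end{document}
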